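\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\smallskip}
\newcommand{\subs}[2]{\par\bigskip\noindent{\bf \S\,#1.}\ \ {\it #2}\ \ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ \ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Blow-up Sequences for the Prescribed\\[0.08in]
Scalar Curvature Equation on $S^n$:\\[0.12in]
A Short Proof for Annular Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
We give a short proof of M.\,C. Leung's theorem that a fixed $C^{n-1,\beta}$ function on $S^n$, built from shrinking annuli, is the scalar curvature of a blowing-up sequence of conformal metrics. The whole sequence comes from one application of the implicit function theorem at the constant solution, combined with the Kazdan--Warner identity. Neither a finite dimensional reduction nor degree theory is needed. The proof works for every $n\ge 3$.
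\end{abstract}

\medskip

\noindent{\bf 2020 AMS MS Classification}: Primary 35J60; Secondary 53C21.

\sect{\S\,1.\ \ Introduction.}

\noindent
This article gives a short proof that, for certain fixed non-constant functions $\mathcal K$, the equation
\[
\Delta_1 U-\tilde c_n\,n(n-1)\,U+\tilde c_n\,\mathcal K\,U^{\frac{n+2}{n-2}}=0\quad\text{in } S^n \tag{1.1}
\]
has a sequence of positive solutions that blows up at a point. The notation is collected in \S\,1\,c.

For $\mathcal K=4n(n-1)$, such sequences are provided, after stereographic projection, by the bubbles
\[
V_{\lambda,\xi}(y)=\left(\frac{\lambda}{\lambda^2+|y-\xi|^2}\right)^{\frac{n-2}{2}},\qquad \lambda>0,\quad \xi\in\R^n. \tag{1.2}
\]
For non-constant $\mathcal K$, Wei and Yan \cite{WY} found sequences in which the number of bubbles tends to infinity. Leung \cite{I,II} obtained, for $n\ge6$, sequences that stay close to a single bubble. His function $\mathcal K$ differs from a constant on a family of annuli shrinking to a point. Aggregated and towering blow-ups were later constructed by Leung and Zhou \cite{III}; see \cite{IV} for an overview.

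These constructions use the Lyapunov--Schmidt method (cf. \cite{AGP,AM}). In \cite{I}, the reduction is carried out uniformly over the non-compact family (1.2). In \cite{II}, the gradient of the reduced functional of one annulus is bounded from below around a saddle point, the gradients due to the other annuli are bounded from above, and a degree argument produces a critical point at each scale. We know of no other proof of this theorem in the literature. The proof below needs none of these steps and quotes no result from \cite{I,II}.

\subs{1\,a}{Statement of the theorem.}
Let $a>1$, $\tau>0$ and $0<\eta<\eta+\sigma<1$. Put
\[
\Omega_k=\bigl\{y\in\R^n:\ \bigl|\,a^k|y|-1\bigr|\le\eta\bigr\},\qquad
\Omega_k'=\bigl\{y\in\R^n:\ \bigl|\,a^k|y|-1\bigr|\le\eta+\sigma\bigr\}. \tag{1.3}
\]
The annuli $\Omega'_k$ are disjoint when $a$ is large. As in \cite[(1.6) and (3.29)]{II}, we consider functions $H$, not necessarily radial, with
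\[
\begin{gathered}
H=a^{-\tau k}\ \text{ on }\Omega_k,\qquad 0\le H\le a^{-\tau k}\ \text{ on }\Omega'_k\qquad(k=1,2,\dots),\\
H=0\ \text{ outside }\textstyle\bigcup_{k\ge1}\Omega'_k .
\end{gathered}\tag{1.4}
\]

\begin{stmt}{Main Theorem 1.5}
Let $n\ge3$ and $\tau\in(0,n)$, and let $J\subset(0,1)$ be a compact interval. There are positive constants $a_o,\sigma_o,\varepsilon_o,C_1$, depending only on $n,\tau,J$, with the following property. Suppose that $\eta\in J$, $a>a_o$, $0<\sigma<\sigma_o$, and that $H\in C^{0,\beta}(\R^n)$, $0<\beta<1$, satisfies {\rm(1.4)}. If $|\varepsilon|\le\varepsilon_o$, then
\[
\Delta_o v+\tilde c_n\bigl[\,4n(n-1)+\varepsilon H\,\bigr]v^{\frac{n+2}{n-2}}=0\quad\text{in }\R^n \tag{1.6}
\]
has pairwise distinct positive solutions $v_1,v_2,\ldots\in C^{2,\beta}(\R^n)$ such that
\[
\|\nabla(v_m-V_{\lambda_m,\xi_m})\|_{L^2(\R^n)}\le C_1|\varepsilon|\qquad\text{for all } m\ge1, \tag{1.7}
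\]
where $\lambda_m\to0$ and $\xi_m\to0$. Furthermore $v_m(0)\to\infty$, so the origin is a blow-up point.
\end{stmt}

This contains Main Theorem 1.7 of \cite{II}, which assumes $n\ge6$, $\tau\in(n-1,n)$, $H\in C^{n-1,\beta}$, $B^2<\eta<1-A^2$ and $(1+\eta)/(1-\eta)\le5/2$: take $J=[B^2,1-A^2]$. In \S\,3\,b we check that functions $H$ of class $C^{n-1,\beta}$ exist, and in \S\,3\,d that the $v_m$ give solutions of (1.1) on the whole sphere.

\subs{1\,b}{Features of the proof.}
Rescale so that the $m$-th annulus becomes a band around the equator of $S^n$, with characteristic function $\chi$. Up to a constant factor, the curvature becomes $1+t_mh_m$, where $t_m$ is a multiple of $\varepsilon a^{-\tau m}$. The perturbation $t_mh_m$ is uniformly small, and the profile $h_m$ is close to $\chi$ in $L^1$.

The difficulty is that $t_m\to0$. The effect that holds the bubble in place is of size $|t_m|$, so in a reduction every error has to be small compared with $|t_m|$, and not merely with $|\varepsilon|$. We avoid this comparison by treating the perturbation $f$ and the profile $h$ as {\it independent\/} parameters. We solve the system
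\[
\left\{
\begin{aligned}
&-\Delta_1u+\kappa u=\kappa\,(1+f+\ell)\,u^p,\\
&\int_{S^n}h\,\dv(u^{p+1}\nabla x_j)=0,\qquad j=1,\dots,n+1,
\end{aligned}\right. \tag{1.8}
\]
for a function $u$ and a linear function $\ell$. Here $\kappa=n(n-2)/4$ and $p=(n+2)/(n-2)$. For $(f,h)=(0,\chi)$, the pair $(u,\ell)=(1,0)$ is a non-degenerate solution, so the implicit function theorem applies. Whenever $f$ is a multiple of $h$, however small the multiple, the Kazdan--Warner identity forces $\ell=0$.

Several ingredients are borrowed. The annuli, the scaling by the geometric mean of their radii, and the use of symmetry and a vanishing trace to prove non-degeneracy are due to Leung \cite{I,II}. Solving (1.1) up to a linear term in the curvature goes back to Aubin \cite{Au}. Chang and Yang \cite{CY} and Li \cite{Li} combine this with the Kazdan--Warner identity \cite{KW1}; see also \cite{JLX,LNW}. In that approach one fixes the center of mass and then removes the linear term by a degree argument over the conformal group. The use of $W^{2,q}$ to allow $L^q$-small changes of curvature comes from \cite{KW2}, and dividing the solvability conditions by the small parameter is a classical device of bifurcation theory (cf. \cite{CR}). What we add is the system (1.8), in which the Kazdan--Warner integrals themselves are the side conditions and carry a separate parameter $h\in L^1$.

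\subs{1\,c}{Conventions and standard facts.}
We take $n\ge3$ and set
\[
\tilde c_n=\frac{n-2}{4(n-1)},\qquad \kappa=\frac{n(n-2)}4,\qquad p=\frac{n+2}{n-2},\qquad q=2n .
\]
Note that $\kappa(p-1)=n$. Unless stated otherwise, $C$ denotes positive constants depending only on $n$ and $J$.

\smallskip\noindent
$\bullet_1$\ \ $\Delta_o$ is the Euclidean Laplacian, $\Delta_1$ is the Laplacian of the standard metric $g_1$ on the unit sphere $S^n\subset\R^{n+1}$, and $L=-\Delta_1+\kappa$. Integrals and function spaces with no indicated domain are over $S^n$, with its standard measure $dS$. Since $q>n$, the space $W^{2,q}$ embeds in $C^1$.

\smallskip\noindent
$\bullet_2$\ \ $E$ is the span of the coordinate functions $x_1,\dots,x_{n+1}$ on $S^n$. Each $\ell\in E$ satisfies $\nabla^2\ell=-\ell\,g_1$, hence $\Delta_1\ell=-n\ell$. The operator $\Delta_1+n:W^{2,q}\to L^q$ has kernel $E$, and its range consists of the functions $L^2$-orthogonal to $E$. If $u\in W^{2,q}$ and $Lu\in C^{0,\beta}$ with $0<\beta<1$, then $u\in C^{2,\beta}$. For the linear elliptic theory see \cite{GT}.

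\smallskip\noindent
$\bullet_3$\ \ Every positive $C^2$ solution of $\Delta_ov+n(n-2)v^p=0$ in $\R^n$ is one of the functions (1.2); see \cite{CGS}, and \cite{Ob} for the version on $S^n$. We use this only to identify the bubble in (1.7). It plays no part in the existence or the blow-up of the $v_m$.

\sect{\S\,2.\ \ One annular domain.}

\subs{2\,a}{From an annulus to a band.}
Let $\cP(x)=(x_1,\dots,x_n)/(1-x_{n+1})$ be the stereographic projection. For $r>0$ and $w\in C^2(S^n)$, define
\[
(T_rw)(y)=V_{r,0}(y)\,w(x),\qquad\text{where } y=r\,\cP(x). \tag{2.1}
\]
The map $r\cP$ pulls the metric $V_{r,0}^{4/(n-2)}|dy|^2$ back to $g_1/4$. The transformation law of the conformal Laplacian therefore reads
\[
-\Delta_o(T_rw)(y)=4\,V_{r,0}^p(y)\,(Lw)(x). \tag{2.2}
\]
Multiply by $T_rw$ and integrate by parts. There is no boundary term, since $T_rw=O(|y|^{2-n})$ and $\nabla T_rw=O(|y|^{1-n})$. We get
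\[
\int_{\R^n}|\nabla T_rw|^2\,dy=2^{2-n}\int\bigl(|\nabla w|^2+\kappa w^2\bigr). \tag{2.3}
\]

In (2.1) we have $x_{n+1}=(|y|^2-r^2)/(|y|^2+r^2)$. For the choice
\[
r=r_m:=a^{-m}\sqrt{1-\eta^2}, \tag{2.4}
\]
the spheres $|y|=(1\pm\eta)a^{-m}$ become $x_{n+1}=\pm\eta$. Thus $\Omega_m$ corresponds to the band
$\Sigma_\eta=\{x\in S^n:|x_{n+1}|\le\eta\}$, which does not depend on $m$. Write $\chi_\eta$ for its characteristic function.

\begin{stmt}{Lemma 2.5}
For $0<\eta<1$ we have $\int_{\Sigma_\eta}\Delta_1x_j=0$ for all $j$, and the matrix
\[
M_{ij}=\int_{\Sigma_\eta}\dv(x_i\nabla x_j),\qquad 1\le i,j\le n+1,
\]
is diagonal and invertible.
\end{stmt}

\pf
The band is invariant under each reflection $x_j\mapsto-x_j$, and $\Delta_1x_j=-nx_j$. This gives the first assertion. Next,
\[
\dv(x_i\nabla x_j)=\delta_{ij}-(n+1)\,x_ix_j .
\]
So $M$ has trace zero, and by symmetry it is diagonal with $M_{11}=\dots=M_{nn}$. The field $x_{n+1}\nabla x_{n+1}$ points strictly outward along both boundary spheres of $\Sigma_\eta$, so $M_{n+1,n+1}>0$ by the divergence theorem. The other diagonal entries equal $-M_{n+1,n+1}/n\ne0$. \eop

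\subs{2\,b}{The Kazdan--Warner identity.}
We need the identity of \cite{KW1} in a form where the curvature is not differentiated. For completeness we include the proof.

\begin{stmt}{Lemma 2.6}
If $u\in C^2(S^n)$ is positive and $Lu=Qu^p$, then
\[
\int Q\,\dv(u^{p+1}\nabla\ell)=0\qquad\text{for all }\ell\in E.
\]
\end{stmt}

\pf
The integrand equals $(p+1)\bigl[\langle\nabla\ell,\nabla u\rangle-\frac{n-2}2\,\ell u\bigr]Lu$. Integrating by parts, with $\nabla^2\ell=-\ell g_1$ and $\int\langle\nabla\ell,\nabla\psi\rangle=n\int\ell\psi$ for $\psi\in C^1$, we find
\begin{align*}
\int\langle\nabla\ell,\nabla u\rangle\,Lu
&=\int\Bigl[-\ell\,|\nabla u|^2+\tfrac12\bigl\langle\nabla\ell,\nabla(|\nabla u|^2+\kappa u^2)\bigr\rangle\Bigr]
=\int\ell\,\Bigl[\tfrac{n-2}2|\nabla u|^2+\tfrac{n\kappa}2u^2\Bigr],\\
\int\ell u\,Lu
&=\int\Bigl[\ell\,|\nabla u|^2+\tfrac12\langle\nabla\ell,\nabla (u^2)\rangle+\kappa\,\ell u^2\Bigr]
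=\int\ell\,\Bigl[|\nabla u|^2+\tfrac{n^2}4u^2\Bigr].
\end{align*}
The first line is $\frac{n-2}2$ times the second. \eop

\subs{2\,c}{Solutions for profiles close to a band.}
We now solve (1.8).

\begin{stmt}{Proposition 2.7}
There are $\rho,\bar C>0$, depending only on $n$ and $J$, with the following property. Let $\eta\in J$, $h\in C^{0,\beta}(S^n)$ with $0<\beta<1$, and $t\in\R$ satisfy
\[
\|h-\chi_\eta\|_{L^1}<\rho,\qquad\|th\|_{L^q}<\rho .
\]
Then there are $u,u^o\in C^{2,\beta}(S^n)$, with values in $[\frac12,\frac32]$, such that
\[
Lu=\kappa(1+th)\,u^p,\qquad Lu^o=\kappa\,(u^o)^p,\qquad\|u-u^o\|_{C^1}\le\bar C\,\|th\|_{L^q}. \tag{2.8}
\]
\end{stmt}

\pf
First fix $\eta$. Let $\mathcal U=\{u\in W^{2,q}:\|u-1\|_{C^1}<\frac12\}$, and define
\begin{gather*}
F:(\mathcal U\times E)\times(L^q\times L^1)\longrightarrow L^q\times\R^{n+1},\\
F(u,\ell;f,h)=\left(Lu-\kappa(1+f+\ell)u^p,\ \ \Bigl(\int h\,\dv(u^{p+1}\nabla x_j)\Bigr)_{j=1}^{n+1}\right).
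\end{gather*}
This map is smooth. Indeed, $u^p$ and $u^{p+1}$ are convergent power series in $u-1$ in the Banach algebra $C^1$, and the bilinear maps $(f,\psi)\mapsto f\psi$ and $(h,\psi)\mapsto\int h\dv(\psi\nabla x_j)$ are bounded on $L^q\times C^1$ and $L^1\times C^1$, respectively.

By Lemma 2.5, $F(1,0;0,\chi_\eta)=0$. The derivative of $F$ in $(u,\ell)$ at this point is
\[
(w,\ell)\longmapsto\left(-(\Delta_1+n)w-\kappa\ell,\ \ (p+1)\Bigl(\int_{\Sigma_\eta}\dv(w\nabla x_j)\Bigr)_{j=1}^{n+1}\right).
\]
We claim that it takes each value $(\phi,b)\in L^q\times\R^{n+1}$ exactly once. By $\bullet_2$, the equation $-(\Delta_1+n)w=\phi+\kappa\ell$ is solvable for exactly one $\ell\in E$, and it then determines $w$ up to a term $\zeta\cdot x$ with $\zeta\in\R^{n+1}$. Adding this term changes the second component by $(p+1)M\zeta$. By Lemma 2.5, exactly one $\zeta$ gives the value $b$. So the derivative is an isomorphism.

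The implicit function theorem now gives $\rho>0$ and a $C^1$ map
\[
(f,h)\longmapsto(u_{f,h},\ell_{f,h})\in\mathcal U\times E,\qquad \|f\|_{L^q}<\rho,\quad\|h-\chi_\eta\|_{L^1}<2\rho,
\]
which solves (1.8). After decreasing $\rho$, its derivative is bounded, and so
\[
\|u_{f,h}-u_{0,h}\|_{C^1}\le\bar C\,\|f\|_{L^q}. \tag{2.9}
\]

Suppose now that $h\in C^{0,\beta}$ and $f=th$, and write $u=u_{f,h}$, $\ell=\ell_{f,h}$. Then $u\in C^{2,\beta}$ by $\bullet_2$. Apply Lemma 2.6 with this very $\ell$:
\[
0=\int(1+th+\ell)\,\dv(u^{p+1}\nabla\ell)=-\int u^{p+1}|\nabla\ell|^2 .
\]
Here the term with $1$ vanishes by the divergence theorem, and the term with $th$ vanishes by the second line of (1.8). Hence $\ell=0$. The same argument applies with $t=0$. Thus $u$ and $u^o:=u_{0,h}$ satisfy the equations in (2.8), and (2.9) is the required estimate.

Finally, we have proved the conclusion for $h$ in the $L^1$-ball of radius $2\rho(\eta)$ about $\chi_\eta$. The set $\{\chi_\eta:\eta\in J\}$ is compact in $L^1$, so it is covered by finitely many of the concentric balls of radius $\rho(\eta)$. The smallest of these radii and the largest of the corresponding constants $\bar C$ serve for all $\eta\in J$. \eop

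\sect{\S\,3.\ \ Infinitely many solutions.}

\noindent
Let $d=(1-\max J)/2$. From now on $\eta\in J$, $0<\sigma<d$ and $a>2/d$. Then $d\le a^k|y|\le2$ on $\Omega_k'$, and these annuli are disjoint. For $H$ as in (1.4), set
\[
h_m(x)=a^{\tau m}H\bigl(r_m\cP(x)\bigr),\qquad t_m=\frac{\varepsilon\,a^{-\tau m}}{4n(n-1)} . \tag{3.1}
\]
As $H$ has compact support, $h_m$ extends by zero across the north pole. It belongs to $C^{0,\beta}(S^n)$ when $H\in C^{0,\beta}(\R^n)$.

\subs{3\,a}{Effect of the edges and of the other annuli.}
One estimate accounts for both.

\begin{stmt}{Lemma 3.2}
For $0<\tau<n$ and every $m\ge1$,
\[
\|h_m-\chi_\eta\|_{L^1}\le C\left(\sigma+\frac1{a^{n-\tau}-1}\right).
\]
\end{stmt}

\pf
Identify $x$ with $y=r_m\cP(x)$, and put $z=a^my$ and $s=\sqrt{1-\eta^2}$. Then
\[
dS=\Bigl(\frac{2s}{s^2+|z|^2}\Bigr)^ndz\le C\min\{1,|z|^{-2n}\}\,dz .
\]
The function $h_m-\chi_\eta$ vanishes on $\Omega_m$ and outside $\bigcup_k\Omega'_k$. On $\Omega'_m\setminus\Omega_m$, which has spherical measure at most $C\sigma$, it lies in $[0,1]$. For $k\neq m$ we have $d\,a^{m-k}\le|z|\le2a^{m-k}$ on $\Omega'_k$. So $\Omega_k'$ has spherical measure at most $Ca^{-n|m-k|}$, while $0\le h_m-\chi_\eta\le a^{\tau|m-k|}$ there. Consequently
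\[
\|h_m-\chi_\eta\|_{L^1}\le C\sigma+C\sum_{k\ne m}a^{-(n-\tau)|m-k|},
\]
and the sum is at most $2/(a^{n-\tau}-1)$. \eop

\subs{3\,b}{Smoothness of $H$.}
Let $\tau\in(n-1,n)$ and $\beta=\tau-n+1$. Following \cite{II}, choose a smooth function $\psi:\R^n\to[0,1]$ equal to $1$ on $\Omega_0$ and to $0$ outside $\Omega_0'$, and put
\[
H(y)=\sum_{k\ge1}a^{-\tau k}\,\psi(a^ky).
\]
This function satisfies (1.4). With constants that now depend on $\psi$, we have $|\nabla^jH(y)|\le C|y|^{\tau-j}$ for $y\ne0$ and $0\le j\le n$. Hence $H\in C^{n-1}$, and its derivatives up to order $n-1$ vanish at $0$. For $|y'|\le|y|$ we also get
\[
|\nabla^{n-1}H(y)-\nabla^{n-1}H(y')|\le C|y-y'|^\beta .
\]
This follows from the bound with $j=n-1$ if $|y-y'|\ge|y|/2$, and from the bound with $j=n$ and the mean value inequality otherwise. So $H\in C^{n-1,\beta}(\R^n)$.

\subs{3\,c}{Proof of Main Theorem 1.5.}
Let $H$ be any function as in the theorem, and let $\rho$ be given by Proposition 2.7. By Lemma 3.2, we can choose $\sigma_o<d$ and $a_o>\max\{2/d,\,9\}$, depending only on $n,\tau,J$, so that $\|h_m-\chi_\eta\|_{L^1}<\rho$ for all $m$. Since $0\le H\le1$, we have $|t_mh_m|\le|\varepsilon|$. So we can choose $\varepsilon_o$ such that
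\[
\|t_mh_m\|_{L^q}\le C|\varepsilon|<\rho\qquad\text{for all } m \text{ and all } |\varepsilon|\le\varepsilon_o . \tag{3.3}
\]
Apply Proposition 2.7 to $(h_m,t_m)$, call the resulting functions $u_m$ and $u_m^o$, and put
\[
v_m=T_{r_m}u_m .
\]
Then $v_m$ is positive and belongs to $C^{2,\beta}(\R^n)$. By (2.2), (2.8) and (3.1),
\[
-\Delta_ov_m=n(n-2)\Bigl(1+\frac{\varepsilon H}{4n(n-1)}\Bigr)v_m^p ,
\]
which is (1.6). In the same way, $T_{r_m}u^o_m$ solves the equation with $\varepsilon=0$. By $\bullet_3$ it equals $V_{\lambda_m,\xi_m}$ for some $\lambda_m>0$ and $\xi_m\in\R^n$. Now (2.3), (2.8) and (3.3) give
\[
\|\nabla(v_m-V_{\lambda_m,\xi_m})\|_{L^2(\R^n)}\le C\,\|u_m-u_m^o\|_{C^1}\le C_1|\varepsilon|,
\]
which is (1.7).

Since $u_m$ and $u_m^o$ take values in $[\frac12,\frac32]$, both $v_m(0)$ and $V_{\lambda_m,\xi_m}(0)$ lie in the interval
\[
\Bigl[\ \tfrac12\,r_m^{-\frac{n-2}2},\ \ \tfrac32\,r_m^{-\frac{n-2}2}\ \Bigr].
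\]
Hence $v_m(0)\to\infty$. These intervals are disjoint because $a>9$, so the $v_m$ are pairwise distinct. Raising the lower bound for $V_{\lambda_m,\xi_m}(0)$ to the power $2/(n-2)\le2$, we obtain
\[
\lambda_m^2+|\xi_m|^2\le4\,r_m\lambda_m .
\]
Therefore $\lambda_m\le4r_m\to0$ and $|\xi_m|\le2r_m\to0$. \eop

\noindent{\bf Remark 3.4.}\ \ The smallness of $\varepsilon$ was used only in (3.3). By Lemma 3.2 and the choice of $a_o$ and $\sigma_o$,
\[
\|t_mh_m\|_{L^q}^q\le|\varepsilon|^{q-1}\,|t_m|\,\|h_m\|_{L^1}\le C|\varepsilon|^qa^{-\tau m}.
\]
So for {\it every\/} $\varepsilon\in\R$ the solutions $v_m$ exist for all large $m$, and the right side of (1.7) can be replaced by $C|\varepsilon|\,a^{-\tau m/(2n)}$.

\subs{3\,d}{The solutions on $S^n$.}
Let $\mathcal K=4n(n-1)+\varepsilon H\circ\cP$, which is constant near the north pole. By (2.2) with $r=1$, the function
\[
U_m(x)=\Bigl(\frac{1+|y|^2}2\Bigr)^{\frac{n-2}2}v_m(y),\qquad y=\cP(x),
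\]
solves (1.1) away from that pole. Let $\varphi_m$ be the conformal diffeomorphism of $S^n$ determined by $\cP\circ\varphi_m=r_m^{-1}\cP$. Then (2.1) gives
\[
U_m(x)=\left(\frac{r_m}{r_m^2(1-x_{n+1})+1+x_{n+1}}\right)^{\frac{n-2}2}u_m(\varphi_m(x)).
\]
The right side is a positive $C^{2,\beta}$ function on all of $S^n$, so by continuity it solves (1.1) everywhere. Its value at the south pole is $2^{-(n-2)/2}\,v_m(0)$, which tends to infinity.

\end{document}
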